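\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The Complexity and Universality of\\ All Reversible Deterministic Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf 1}

\begin{document}
\maketitle

\begin{abstract}
We classify all finite reversible deterministic gadgets, with any number of states and ports, in networks traversed by one signal. We assume no symmetry and supply nothing but wires, which may cross. The central result is that every gadget that is more than a bundle of wires simulates the 1-toggle. From this we derive three classifications. First, deciding whether the signal ever reaches a target is in L, NL-complete, or PSPACE-complete, according to an explicit test on the gadget. Second, deciding which of two targets it reaches first is PSPACE-complete for every gadget other than a bundle of wires. Third, a gadget simulates all reversible gadgets exactly when the gains of its closed walks (the number of output ports used, minus the number of input ports used) take both signs and have greatest common divisor~1. This settles the universality problem for reversible logic elements with memory, which had been classified only for two states.
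\end{abstract}

\section{Introduction}

Which reversible devices can compute? A basic setting for this question is a single signal moving through a network of finite-state \emph{gadgets}. Each gadget maps its state and the port where the signal enters, bijectively, to a new state and an exit port. The cells of Langton's ant are such gadgets, and so are Morita's \emph{reversible logic elements with memory} (RLEMs) \cite{Mor13}.

Answers are known for particular families. Building on Tsukiji and Hagiwara \cite{TH11}, Demaine, Hearn, Hendrickson, and Lynch \cite{DHHL22} showed that three time-reversal-symmetric gadgets suffice for PSPACE-hardness, and constructed them in several systems. They asked for a classification of tunnel gadgets and of 2-state 3-port gadgets. Morita, Ogiro, Alhazov, and Tanizawa \cite{MOAT12} proved that every nondegenerate 2-state RLEM with at least three inputs is \emph{universal}, meaning that it simulates every RLEM. Of the four nondegenerate 2-state RLEMs with two inputs, Mukai and Morita \cite{MM12} proved three nonuniversal; to our knowledge, the universality of the fourth is due to Cook and Palmiere. The weakest of the four is RLEM 2-2 \cite{Mor13}. Morita's survey \cite{Mor13} leaves more states open, reporting that the picture looks complicated already with three. There are related classifications for memoryless reversible gates \cite{AGS17} and for gadgets navigated by a player who makes choices \cite{DHL20,CDD26}.

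This paper treats every gadget. Call a gadget \emph{trivial} if its exit port depends only on its entrance port. The \emph{gain} of a closed walk in its state graph is the number of distinct output ports the walk uses, minus the number of distinct input ports. We prove four results, summarized in Table~\ref{tab}:
\begin{enumerate}
\item In Section~\ref{sec:toggle} we show that every nontrivial gadget simulates the \emph{1-toggle}, or RLEM 2-2. This gadget has two letters and always outputs the previous input letter.
\item In Section~\ref{sec:reach} we classify \emph{reachability}: does the signal ever visit a given wire? For a nontrivial gadget it is NL-complete if the gadget passes a finite test that we call being \emph{tame}, and PSPACE-complete otherwise.
\item In Section~\ref{sec:pred} we classify \emph{prediction}: does the signal visit one given wire before another? It is PSPACE-complete for \emph{every} nontrivial gadget, even the 1-toggle. In contrast, the irreversible alternating switches of ARRIVAL can be predicted in polynomial time \cite{FK26}.
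\item In Section~\ref{sec:univ} we show that a gadget is universal if and only if its gains take both signs and have greatest common divisor~1.
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}\hline
Gadget & Reachability & Prediction & Simulates\\\hline\hline
trivial & in L & in L & only trivial gadgets\\\hline
tame and nontrivial & NL-complete & PSPACE-complete & the 1-toggle\\\hline
not tame & PSPACE-complete & PSPACE-complete & all conservative gadgets\\\hline
gains of both signs, gcd 1 & PSPACE-complete & PSPACE-complete & all gadgets\\\hline
\end{tabular}
\caption{The classification. The last row is a special case of the third.}\label{tab}
\end{table}

The difficulty is reuse. The gadgets of \cite{DHHL22} are reset by retracing the signal's path. A general gadget cannot be run backwards, and the walk that resets it scrambles its inputs in a way we do not control. Section~\ref{sec:routers} overcomes this by adding up many shifted copies of the scrambling so that they telescope.

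For every fixed gadget, both problems are in PSPACE by direct simulation. For trivial gadgets they are in L, because only the signal's position must be stored.

\section{The Framework}

\subsection{Gadgets and Networks}

A \emph{gadget} $G$ is a bijection $\delta\colon Q\times I\to Q\times O$, where $Q$, $I$, $O$ are finite sets of states, input ports, and output ports. We also call ports \emph{letters}, and one letter may name both an input and an output. If $\delta(q,a)=(q',x)$, the \emph{state graph} has a transition from $q$ to $q'$ labelled $a/x$. Each state has one outgoing transition per input and one incoming transition per output. Thus each component of the state graph is strongly connected and has an Euler tour, which uses all ports equally often.

We assume that the state graph is connected. This loses nothing, since several components, or any finite family of gadgets, can be placed side by side and regarded as one gadget. The \emph{reverse} $G^{-1}$ is given by $\delta^{-1}$. In a \emph{partial gadget}, $\delta$ is only a partial injection.

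A \emph{network} consists of finitely many copies of $G$, each with a starting state, and wires matching some outputs to some inputs. The other ports are \emph{external}; a bare wire counts as a network too. By injectivity, a signal entering a network must leave it, and the network is again a gadget. A \emph{closed} network has no external ports, and its evolution from any starting wire is periodic. Reachability and prediction are asked about closed networks.

Wires may cross. In the model of \cite{DHHL22} ports are bidirectional, and a `rotate clockwise' gadget separates each port into an input and an output, so that model with crossings is equivalent to ours. Our results also hold for planar networks that have both rotate clockwise and rotate counterclockwise, because joining one of each along an edge makes a crossing of two directed wires.

We say $G$ \emph{simulates} a partial gadget $H$ if, for each state of $H$, some network of $G$ gives the same outputs as $H$ on every input sequence for which $H$ is defined. The network may have more states than $H$. It may also have spare ports, which are never used and can be wired together arbitrarily.

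A partial gadget is \emph{conservative} if its inputs and outputs can be named by the same letters so that some $\varphi\colon Q\to\mathbb Z^I$ satisfies $\varphi(q')=\varphi(q)+e_a-e_x$ on every transition $a/x$ from $q$ to $q'$. For a gadget, this says that the output of each closed walk is a rearrangement of its input.

\subsection{Rules}

A \emph{rule} $u\to v$ is a pair of words of equal length. Its gain is defined as for walks. A network \emph{implements} a set of rules if it answers every concatenation of left sides with the corresponding concatenation of right sides. We write $|u|_a$ for the \emph{count} of $a$ in $u$, and $\sigma u$ for $u$ with its first letter moved to the end. We use four operations freely.
\begin{itemize}
\item \emph{Phase.} A single rule is equivalent to each of its powers, and to $\sigma u\to\sigma v$.
\item \emph{Series.} If some letters of a longer word spell $u$, we can replace that subsequence by $v$ in place, sending all other letters along bare wires. Such replacements can be chained, and letters can be renamed.
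\item \emph{Feedback.} If input $Y$ occurs exactly at the steps following output $Y$, we can wire the two together and delete $Y$ from both sides.
\item \emph{Reversal.} If $G^{-1}$ implements some rules, then $G$ implements them with the sides exchanged and read backwards. Indeed, each rule acts injectively, hence bijectively, on the network states that can occur between rules.
\end{itemize}

From now on $G$ is nontrivial, and all networks are built from $G$.

\subsection{Bounded Behavior}

For a bounded number of steps, $G$ can do anything.

\begin{lemma}\label{once}
Given $n$ and a choice of output letter for each nonempty input word of length at most $n$, some network answers its first $n$ inputs accordingly.
\end{lemma}
\begin{proof}
Identifying states with the same behavior leaves $\delta$ surjective, hence bijective. So assume that distinct states behave differently. Let $\pi_q(a)$ be the output on input $a$ in state $q$. Each component below is used for only one input word.

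\emph{Splitters and mergers.} We first find a network that answers $aa$ with two different letters. If $G$ never does so, then every transition entering $q$ has a label $a/\pi_q(a)$. Since all outputs occur on these transitions, each $\pi_q$ is a bijection. By nontriviality, some transition $c/z$ from $q$ to $q'$ and some $a$ satisfy $x=\pi_q(a)\ne\pi_{q'}(a)=y$. As $\pi_q(c)=z=\pi_{q'}(c)$, we have $a\ne c$ and $x,y\ne z$. Wire $x$ to $c$, and start one $a/x$ transition before $q$. Then $aa$ is answered by $zy$.

On input $a^n$ with $n\ge2$, this network uses each output fewer than $n$ times. By induction we get a \emph{splitter}, answering $a^n$ with $n$ distinct letters. Reversing a splitter for $G^{-1}$ gives a \emph{merger}, answering $a_1\cdots a_n$ with $x^n$.

\emph{Switches and ORs.} A \emph{switch} answers Test with F, and answers Set Test with Out T. An \emph{OR} answers either of two inputs with the same output.

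Suppose all $\pi_q$ are bijections. Take a transition $c/z$ from $q$ to $q'$ with $\pi_q\ne\pi_{q'}$, and $a\ne c$ with $x=\pi_q(a)\ne\pi_{q'}(a)=y$. From $q$, input $a$ gives $x$ and input $ca$ gives $zy$. This is a switch, after adding a splitter if $y=z$. Wiring $z$ to $b=\pi_{q'}^{-1}(x)$, through a merger if $b=c$, gives an OR of $a$ and $c$.

Otherwise $\pi_q(a)=\pi_q(b)$ for some $q$ and $a\neq b$, which is an OR. With a splitter it is also a component $W$ that answers $a$ with $x_1$ and $ba$ with $x_1x_2$. Some word $w$ makes the outputs on $abw$ and $baw$ differ, since otherwise two different walks would have the same outputs and final state. Take $w$ shortest, so that only the last outputs differ. Split every output port by occurrence, and let the outputs from the second to the next-to-last supply $w$ through mergers. The resulting component $D$ answers $ab$ with $o\,\mathrm F$ and $ba$ with $o\,\mathrm T$. Wire $x_1$ to input $b$ of $D$, and $o$ to input $a$ of $W$. This is a switch, with Set the input $b$ of $W$, Out the output $x_2$, and Test the input $a$ of $D$.

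\emph{The network.} Use a switch for each nonempty history $h$ and letter $a$, to be set when the input so far becomes $h$. A splitter sends the $j$th input $a$ to test the $a$-switches of the histories with $|h|_a=j-1$, longest first. The first one found set identifies the current history $h$; if none is set, $h$ is empty. The signal then sets the switches of $ha$. If the required output is the $i$th $x$, it continues through a tree of ORs to input $i$ of a merger for $x$. No switch is tested twice or set after its test.
\end{proof}

\section{Routers}\label{sec:routers}

A \emph{router} is a network implementing one rule $u\to v$ in which $v$ is a rearrangement of $u$. We show that all routers exist. At first we have no control over the letter counts, and most of the work goes into gaining it.

\subsection{Even Rearrangements}

Call $w$ a \emph{schedule} if $w\to\sigma w$ can be implemented. Equivalently, some closed network has marked wires that are visited in the order $www\cdots$. To \emph{splice} two closed networks, cut a wire in each and reconnect the ends crosswise. Each time the first network reaches its cut, the second then runs from one visit of its cut to the next. Call a set of integers \emph{good} if it is the set of letter counts of a \emph{primitive} schedule, one that is not a proper power.

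\begin{lemma}\label{burst}
If $C$ is good, then $X^pY^q$ is a schedule for all $p,q\in C$.
\end{lemma}
\begin{proof}
We use an averaging argument in the spirit of \cite{Kar03}. Let $w$ be a primitive schedule for $C$, and fix $p$. Consider all pairs $(z,A)$ where $A$ is a letter of $w$ and $z$ is a schedule consisting of $p$ copies of $X$ and $|w|_A$ copies of $Y$. Marking a wire twice gives one such pair. Choose $(z,A)$ to maximize the fraction $\theta$ of the $Y$'s that lie in a single cyclic run.

The occurrences of $A$ cut $www\cdots$ into intervals. Splice wire $Y$ with wire $A$ of a network for $w$, and mark $X$ and any letter $B$ of $w$. This gives another pair. The long run is replaced by the $B$'s in $\theta|w|_A$ consecutive intervals, and we may choose the first interval freely. The average number of these $B$'s is $\theta|w|_B$, so by maximality every choice gives exactly that number.

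The new pair therefore also attains $\theta$, and the same conclusion holds with any letter in place of $A$. Summing over $B$, every letter of $www\cdots$ recurs $\theta|w|$ positions later. Primitivity gives $\theta=1$, and this value is attained for every $B$.
\end{proof}

A rearrangement is \emph{even} if it takes an even number of exchanges of adjacent distinct letters. Equivalently, the permutation that matches the $j$th occurrences of each letter is even.

\begin{lemma}\label{even}
Every even rearrangement whose counts lie in a good set $C$ can be implemented.
\end{lemma}
\begin{proof}
Fix $r\in C$. By Lemma~\ref{burst}, whenever two letters spell a rotation of $X^pY^r$, we can replace it by any other rotation. Let $VZX$ be three adjacent distinct letters of a word, and insert a new letter $Y$. Acting in turn on $\{X,Y\}$, $\{V,Y\}$, $\{Z,Y\}$, $\{X,Y\}$, $\{Z,Y\}$ gives
\[VY^rZX\to VXY^{r-1}ZY\to YXY^{r-1}ZV\to ZXY^rV\to ZY^rXV\to Y^rZXV.\]
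Feedback on $Y$ leaves the 3-cycle $VZX\to ZXV$.

Now insert a block $(PQ)^r$ of new letters after the first letter of the given word. Using 3-cycles, any letter can pass a pair $PQ$ or $QP$, so the block can move anywhere. Also $XZPQ\leftrightarrow ZXQP$ is a product of 3-cycles. So we can exchange adjacent letters at the price of flipping the first pair of the block. After an even number of exchanges the block is restored. Move it to the front and remove it by feedback.
\end{proof}

\subsection{A Permutation Puzzle}

We isolate the combinatorial core of the argument. View a permutation as a set of points, one in each row and column, and let $\pi\oplus\pi'$ place $\pi'$ after $\pi$ in both coordinates. A \emph{swap} exchanges the columns of two points. Its sign is $+$ if it changes their pattern from $12$ to $21$, and $-$ otherwise.

Fix $n\ge3$ and permutations $\alpha_+,\beta_+,\alpha_-,\beta_-$ of size $h$. A \emph{position} has one permutation in each of $n$ \emph{zones}, indexed modulo $n$. A \emph{move} of sign $\epsilon$ at zone $j$ is allowed if zone $j-1$ contains the pattern $21$. It makes any swap of sign $\epsilon$ in zone $j$. It must also replace some occurrence of $\alpha_\epsilon$ in zone $j+1$ by $\beta_\epsilon$, on the same rows and columns. The swap will be behavior that we design, and the replacement will be the scrambling that we cannot avoid.

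\begin{lemma}\label{puzzle}
For some nonidentity $\pi$, moves lead from the position with $1\oplus\pi$ in every zone to the position with $\pi\oplus1$ in every zone.
\end{lemma}
\begin{proof}
Divide each zone into a $K\times K$ grid of equal cells. The \emph{profile} of a position lists the number of points in each cell. A set of points is \emph{spread} if they lie in distinct rows and distinct columns of the grid. A move is spread if both its swap and its replacement are. Its \emph{type} consists of $j$, $\epsilon$, and the cells involved. A spread swap changes the profile by a signed \emph{rectangle}, a matrix with entries $\pm1$ at four corners. A spread replacement changes it by a sum of at most $h$ signed rectangles.

\emph{Step 1: for large $K$, every type begins a list of types whose total change is zero.} Let $N=(K-h+1)^2$. After the given type, list $N$ types for each zone and sign, placing $\alpha_\epsilon$ in consecutive grid rows and columns in all $N$ ways. One such replacement is a sum of boundedly many signed unit rectangles, and the $N$ translates of a unit rectangle telescope to a single rectangle. So the given type and all the replacements together change each zone by at most $c$ signed rectangles, where $c$ does not depend on $K$.

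In each zone we may still choose $N$ swaps of each sign. Use at most $c$ of them to cancel this change. If $N\geq 2c$, the others can be wasted, since a rectangle minus its two halves is zero, and so is a rectangle minus itself.

Fix $K$ and these lists. Choose $R$ so large that executing a list cannot empty a cell that starts with $R$ points. Call a position \emph{rich} if every cell has at least $R$ points.

\emph{Step 2: a spread move from a rich position can be undone by further moves.} Take the list that begins with its type. Form a directed multigraph on the positions with the same profile, with an edge for each way of executing the list. All cells stay nonempty, so the required pattern $21$ is always present. The number of ways to perform each step, forwards or backwards, is a product of cell sizes. Hence all out-degrees are equal and all in-degrees are equal. The graph is therefore balanced, and every edge lies on a cycle. The given move is the beginning of such an edge.

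\emph{Step 3: swaps without replacements.} Let position $P$ have more than $R$ points in each cell. In zone $j$, take a spread swap $S$ of sign $-\epsilon$ and any swap $S'$ of sign $\epsilon$ on two other points. Define $P_1$ from $P$ by applying $S$ and turning a spread occurrence of $\beta_\epsilon$ in zone $j+1$ into $\alpha_\epsilon$. Then $P_1$ is rich and a spread move leads from $P_1$ to $P$, so $P$ can reach $P_1$. A move from $P_1$ now restores that $\beta_\epsilon$ and performs $S'$. The net effect is $S$ and $S'$ alone.

\emph{Step 4: any two consecutive swaps in a zone can be performed,} provided every cell has $R+20$ points. We apply Step~3, with the accompanying spread swaps acting on uninvolved points. If the two signs differ, accompany them by a spread swap and its inverse. If both are $\epsilon$, append a third swap of sign $\epsilon$ and its inverse. Accompany these four by reversing a spread monotone triple with three swaps of sign $-\epsilon$, and then swapping its ends.

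Finally, choose $1\oplus\pi$ with $R+30$ points in every cell. Move its first point to the last row, one row at a time, and then to the last column. This takes an even number of swaps and produces $\pi\oplus1$. No cell ever loses more than three points, so Step~4 applies throughout. Do this in each zone.
\end{proof}

\subsection{All Periods}

\begin{lemma}\label{periods}
Every positive integer $L_0$ divides an element of some good set.
\end{lemma}
\begin{proof}
\emph{The two moves.} By Lemma~\ref{once}, some network $H$ answers its first four inputs by
\[abcd\to abcd,\qquad bacd\to badc,\qquad badc\to bacd.\]
Extend these walks to closed walks $W_0,W_+,W_-$. The closed walks $P_0=W_0W_+W_-$, $P_+=W_+W_-W_0$, and $P_-=W_-W_0W_+$ have the same counts. By Lemma~\ref{once} again, connect all ports of $H$ to a network $D$ that drives $H$ through $P_0$ and then feeds it $a^{|P_0|}b$. Close the spare ports and let the signal run forever.

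Let $u\to v$ be the shortest period of the input and output of $H$. Then $D$ implements $v\to\sigma u$. The counts of $u$ and $v$ form a good set $C$, as we see by marking the ports of $H$. The inputs $a^{|P_0|}b$ force $|u|>|P_0|$. Define $u_\pm\to v_\pm$ by replacing the initial $P_0$ with $P_\pm$. Choose a multiple $L\ge2$ of $L_0$ such that $H$ is back in its starting state after $u^L$. Then $H$ implements
\[u_\epsilon u^{L-1}\to v_\epsilon v^{L-1}\qquad(\epsilon=\pm).\]
Matching $j$th occurrences of letters gives a permutation from $u$ to $u_\epsilon$, and another from $v$ to $v_\epsilon$. For $\epsilon=+$ these have the forms $21\oplus12\oplus\alpha_+$ and $21\oplus21\oplus\beta_+$. For $\epsilon=-$ they have the forms $21\oplus21\oplus\alpha_-$ and $21\oplus12\oplus\beta_-$. We play the puzzle with these patterns and $n=2L+1$ zones.

\emph{Encoding positions.} Fix $r\in C$. We encode a position as a word of $L$ \emph{epochs}, each consisting of a \emph{lot} followed by $n$ \emph{slots}. Number the slots modulo $nL$. Slot $\tau$ belongs to zone $j$ if $\tau\equiv jL\pmod n$, so every epoch has one slot of each zone. Slot $jL$ is the \emph{special} slot of zone $j$.

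Each point of each zone is a letter. A special slot lists the points of its zone by column, and every other slot lists them by row. The lots are identical. Each consists of $\#^r$ for a new letter $\#$, a copy of $u$, and $r-1$ copies of every point. Thus all counts per epoch lie in $C$.

For now, pretend that Lemma~\ref{even} also provides odd routers. A router can be applied to any set of letters that spell the same word in every epoch. In particular, we can exchange a $\#$ with any other letter of the lot, so we can rearrange the lots at will, all in the same way.

\emph{Performing a move.} Select the $2+2+h$ points that a move of sign $\epsilon$ involves in zones $j-1$, $j$, $j+1$. Cut the cyclic word into windows of $n$ slots, each starting at a slot of zone $j-1$. The three zones appear at offsets $0$, $L$, $2L$ in each window. In one window all three slots are special, and in the others none is. Label the selected points so that they spell $u$ in the ordinary windows. They then spell $u_\epsilon$ in the special window.

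The points with a given label $a$ have the same relative order in every epoch. So one router can exchange their occurrences in the slots with the copies of $a$ in the lots. Do this for each $a$, and then apply $H$. The selected places now spell $v_\epsilon$ in the special window and $v$ in the others.

Next, assign $|v|_x$ of the selected points to each output letter $x$. Since $x$ occurs equally often in the special and ordinary slots of each zone, one router can exchange its occurrences with one copy from the lot of each assigned point. The selected points now form the permutation from $v$ to $v_\epsilon$, as the move requires. Finally, arrange the output letters in the lots as $v$, apply $D$, and restore the order of the lots.

\emph{Closing the loop.} Let $\Omega$ encode the position with $1\oplus\pi$ everywhere. By Lemma~\ref{puzzle}, we can transform it into the encoding with $\pi\oplus1$ everywhere. Now compare $\sigma\Omega$ with $\Omega$. Each lot or slot loses its first letter and gains the first letter of the next one, and these letters are the same in every epoch. So $\sigma\Omega$ also encodes $\pi\oplus1$ everywhere, up to renaming letters and rearranging the lots. Thus $\Omega$ is a schedule of a closed network containing pretend routers.

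\emph{Removing the pretense.} Splice two copies of this network at the wire $\#$, so that they alternate, each running from one $\#$ to the next. The lots are identical at every intermediate stage, so each pretend router interleaves with its twin in the same way in every epoch. Together they implement one rearrangement with counts in $C$. It consists of two disjoint copies of the same permutation, so it is even, and Lemma~\ref{even} supplies it.

In one copy, mark $\#$ and two points that form a pattern $21$. The resulting schedule has $L$ epochs, each beginning with $\#^r$, and exactly one epoch differs from the others. So it is primitive, and $\#$ has count $rL$.
\end{proof}

It follows that \emph{every rearrangement in which all letters have the same count $N$ can be implemented}. Indeed, take a multiple $r$ of $2N$ in a good set. The $(r/N)$th power of the rule is even, so Lemma~\ref{even} applies.

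\subsection{All Counts}

For a gadget with $k$ inputs, let $V\subseteq\mathbb Q^k\times\mathbb Q^k$ be the span of the input and output count vectors of closed walks. It is the image of the space of circulations in the state graph. We need two facts.

First, a constant circulation maps to $(\one,\one)$. So every vector of $V$ near $(\one,\one)$ comes from a positive circulation, and is proportional to the counts of a closed walk that uses every transition.

Second, $V$ projects onto both factors, because following one input forwards, or one output backwards, leads to a cycle. If $V$ contains no $(0,y)$ with $y\ne0$, it is the graph of an invertible matrix. Those cycles show that the matrix and its inverse are nonnegative. It also preserves sums, so it is a permutation matrix. Thus $\dim V>k$ unless the gadget is conservative.

\begin{lemma}\label{router}
Every rearrangement can be implemented.
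\end{lemma}
\begin{proof}
Closing the spare ports of a splitter gives a nontrivial gadget with two inputs and two outputs. By the second fact, its ports can be named $A,B$ so that its space $V$ contains every $(x,x)$. So for all large $m$ it has a closed walk $u\to v$, using every transition, in which $v$ is a rearrangement of $u$ and $|u|_A:|u|_B=(m+1):m$.

The steps of this walk form a connected balanced multigraph on $\{A,B\}$. Fix an Euler tour of it. Take $|u|$ copies of the gadget, one at each phase of the walk. Repeatedly follow the tour, letting each step be performed by the copy that began the tour at that phase. Over $|u|$ tours, each copy uses its input $A$ and its output $A$ exactly $|u|_A$ times. So an equal-count router can carry the signal from the outputs $A$ to the inputs $A$, and likewise for $B$. We obtain a closed network with two wires whose frequencies have ratio $(m+1)/m$.

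Splicing multiplies such ratios, and they generate all positive rationals. So, given a rearrangement with counts $z_1,\dots,z_s$, some closed network has wires with frequencies proportional to the $z_i$. Splice the first of them with wire $X$ of the schedule $X^{2z_1}Y^{2z_1}$. The primitive schedule on these wires and $Y$ then has counts $\lambda z_i$ for an even integer $\lambda$. Apply Lemma~\ref{even} to the $\lambda$th power of the rearrangement.
\end{proof}

A gadget that is not conservative can also change counts.

\begin{lemma}\label{flow}
Let $G$ be nonconservative, and let $x,y$ be lists of positive integers with equal length and sum. There is a network, with a closed walk using every transition for each copy of $G$, such that the two ends of each wire have equal counts and the external counts are $Nx$ and $Ny$ for some integer $N\geq 1$.
\end{lemma}
\begin{proof}
The claim concerns counts only, not the order of steps. We allow rational counts, clear denominators at the end, and write the claim as $x\leadsto y$.

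Let $Z$ be the space of vectors with sum zero, and let $U=\{x:(x,0)\in V\}$, a nonzero subspace of $Z$. The image of a subspace $Y\subseteq Z$ under the relation $V$ has dimension $\dim(Y+U)$. The coordinate permutations of $U$ span $Z$, so if $Y\ne Z$, some permutation of $Y$ does not contain $U$. Hence a chain of copies of $G$, with suitably permuted wires, maps $\{0\}$ onto $Z$. This chain has a solution in $V$ for all $(x,y)$ with equal sums. Choose the solution linearly, with all entries 1 at $(\one,\one)$. Then $x\leadsto y$ whenever $x$ and $y$ are near $\one$ and have equal sums.

The relation $\leadsto$ is preserved by scaling and disjoint union. An entry common to both sides can be added as a bare wire, or removed by wiring it up. So $\leadsto$ is described by a monoid of formal differences $\sum[y_j]-\sum[x_i]$. For small $\eta$, this monoid contains $\pm([s-\eta]-2[s]+[s+\eta])$ for all rational $s\ge1$. Take $1/\eta$ integral. Modulo these elements, $[s]$ is an affine function of $s\in\eta\mathbb Z$, $s\ge1$, which proves the claim.
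\end{proof}

\begin{lemma}\label{gain}
A nonconservative $G$ implements every rule whose gain is a sum of gains of closed walks of $G$.
\end{lemma}
\begin{proof}
Let $u\to v$ be the rule. Copies of $G$ side by side have a closed walk $u'\to v'$ with the same gain. Apply Lemma~\ref{flow}, with $x$ the counts of $u$ and $v'$, and $y$ the counts of $v$ and $u'$. Pass all wires through one router. After receiving the first letter of $u^N$, it drives every copy through its walk, and then it answers with $v^N$ one letter at a time. Its rule is a rearrangement because counts agree on each wire.
\end{proof}

\section{1-Toggles}\label{sec:toggle}

A router follows a fixed script. We now build networks that react to their input. Our target is the \emph{call gadget}, with rules $E\to E$ and $BE\to EB$. If its $E$ ports lie on a loop, a signal entering at $B$ goes once around the loop and leaves at $B$. Other signals on the loop pass through.

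\subsection{Slow Calls}

\begin{lemma}\label{slow}
For some $M\ge2$, one network implements both $a\to a$ and $Ba^M\to a^MB$.
\end{lemma}
\begin{proof}
These rules are their own reverses, so we may work with $G^{-1}$ if we wish. We first find a \emph{seed}: a network with two letters $a,b$ and a state $q$ on a closed walk $a^p\to a^p$, such that the input $bbb\cdots$ from $q$ eventually produces an $a$. Let $H$ be a nontrivial network with inputs $a,b$ and outputs $x,y$.

Suppose $H$ has closed walks of gains $1$ and $-1$. Write the first as $a^{|v|}\to v$, based at a state $q$ chosen so that $v$ begins with $y$ and ends with $x$. By Lemma~\ref{gain}, some network implements $v\to a^{|v|}$; connect it to $H$ in a loop. If input $b$ at $q$ gives $y$, cut the wire $a$ at the start of the walk. If it gives $x$, cut the wire $x$ at the end of the walk. Either way, a signal entering $b$ at that moment leaves by the cut wire. Name the cut wire $a$, name one spare output $b$, and close the others. This is a seed.

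Otherwise, after possibly reversing $H$, every closed walk with one input has one output. Suppose no naming of the ports makes $H$ a seed. If $q$ lies on a cycle labelled $a/x$, then $bbb\cdots$ from $q$ yields $yyy\cdots$. Each state has only one incoming transition with output $y$, so $q$ lies on a cycle labelled $b/y$. The converse holds by symmetry. So these states are closed under both inputs, and $H$ is trivial, a contradiction.

Let $q=q_0,\dots,q_{p-1}$ be the states on the seed's closed walk. Wire each output to the input of the same name, and start at $b$ in state $q_t$. By periodicity we get a closed walk at $q_t$. After taking powers, all $p$ of these walks use $b$ the same number $N$ of times, and walk $t$ uses $a$ some number $M_t$ of times, with $2p\mid M_t$ and $M_0>0$.

Connect the $a$ ports of $p$ seeds in series, one seed in each state $q_t$. Attach a router $Bb^N\to b^NB$ to the $b$ ports of each, and connect these $B$ ports in series. An input $a$ passes through and leaves one seed in each state $q_t$. An input $B$, with each output $a$ followed by an input $a$, makes the seeds perform their closed walks in turn. During walk $t$ the other seeds advance by $M_t$ steps, which restores them. So $M=\sum_tM_t$ works.
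\end{proof}

\subsection{Registers}

We next give separate names to different occurrences of a letter.

\begin{lemma}\label{rename}
Suppose a network implements rearrangements $u_mu'_m\to v_mv'_m$, where $|u_m|=|v_m|$ and the counts of $u_m$, $u'_m$, $v_m$ do not depend on $m$. On both sides, rename the $j$th occurrence of each letter $a$ to a new letter $\nu(a,j)$, where different letters receive disjoint sets of names. Then, for a fixed word $z$ on further letters, some network implements the renamed rules $\hat u_mz\hat u'_m\to\hat v_mz\hat v'_m$.
\end{lemma}
\begin{proof}
Take $z=u_1u'_1$, in the old letters. For each $a$, a router exchanges the renamed occurrences of $a$ with the copies of $a$ in $z$. Apply the given network. For each $a$, another router exchanges them back. None of these routers' rules depends on $m$.
\end{proof}

Lemma~\ref{slow} gives the rules $Ba^{M+1}\to a^MBa$ and $aBa^M\to a^{M+1}B$. Split them after two letters and give all occurrences distinct names:
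\begin{align*}
Ba_1\;z\;a_2\cdots a_{M-1}\;a_Ma_{M+1}&\to a_1a_2\;z\;a_3\cdots a_M\;Ba_{M+1},\\
a_1B\;z\;a_2\cdots a_{M-1}\;a_Ma_{M+1}&\to a_1a_2\;z\;a_3\cdots a_M\;a_{M+1}B.
\end{align*}
Attach a router that receives $a_2za_3\cdots a_M$, supplies $za_2\cdots a_{M-1}$, and finishes at an external output. After renaming, we have a \emph{register}:
\[abcd\to cdab,\qquad bacd\to cdba.\]

Apply registers to words with no repeated letter. Up to renaming, the first half of a register's rule is a \emph{store} on a pair $(a,b)$: it puts $a$ before $b$ and remembers whether it had to exchange them. The second half is a \emph{load}: applied later to a pair known to be in order, it exchanges the pair if the remembered bit is 1, and empties the register. Stores arranged as a sorting network turn any permutation into a fixed order and a list of bits. Loads in the reverse order rebuild the permutation from those bits.

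A \emph{stage} is a chain of operations that turns one fixed order of letters into another fixed order. Wiring each output to the next input leaves one entrance and one exit, so stages can be run in sequence as a \emph{procedure}. Each register has one store and one load, in different stages, and they alternate in time. A register may hold a bit from one run of the procedure to the next.

\begin{lemma}\label{logic}
For every partial injection $f\colon\{0,1\}^s\to\{0,1\}^{s'}$, a reusable procedure empties registers holding $x$ and fills others with $f(x)$.
\end{lemma}
\begin{proof}
Reversing a procedure, with loads and stores exchanged, computes the inverse map. Storing a fixed pair creates a constant bit. Loading onto $(a,b)$ and storing $(b,a)$ negates a bit. Starting from the order $acb$, load $g$ onto $(a,c)$, load $e$ onto $(a,b)$, and then store $(c,b)$, $(a,b)$, $(a,c)$. Checking the four cases shows that the order returns to $acb$ and that this stage computes
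\[(e,g)\mapsto(e\wedge\neg g,\ e,\ e\vee g).\]
So we can compute OR with garbage, and with $g=0$ we can triple a bit. Following Bennett \cite{Ben73}, we can compute any Boolean function $e(x)$, triple it, and uncompute. Thus, while holding $x$, we can create or erase two copies of any function of $x$. If $e\wedge g=0$, we can then also convert between $(e,g)$ and the single bit $e\vee g$.

Suppose $f$ preserves the parity of the number of 1s. Create two more copies of $x$ and set them aside. Split each original bit into indicators of single strings in the domain of $f$. The indicator of $y$ now appears once for each 1 in $y$. Adjust the multiplicities in pairs, and reassemble the indicators into the bits of $f(x)$. Finally, erase the two copies of $x$, which is a function of $f(x)$.

For general $f$, keep one extra bit between runs, and flip it whenever $f$ changes the parity.
\end{proof}

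\subsection{Rounds}

A \emph{round machine} has finitely many states and finitely many \emph{rounds}. Round $m$ performs a rule $u_m\to v_m$ and changes the state from $q_m$ to $q'_m$. All $u_m$ and $v_m$ must be rearrangements of one word $w=w_1\cdots w_n$ with $n\ge2$. The round must be determined by $q_m$ and the first letter of $u_m$, and also by $q'_m$ and the last letter of $v_m$.

\begin{lemma}\label{rounds}
$G$ simulates every round machine.
\end{lemma}
\begin{proof}
Form $u_m^+$ from $u_m$ by inserting, after the first letter, a pair of new letters $c_id_i$ for each letter $i$ of $w$. By Lemma~\ref{once}, a network can answer any one $u_m^+$ with $w$ and the same inserted pairs, except that the pair belonging to the first letter of $u_m$ is reversed. Call this answer $w_m^+$. Extend these walks to closed walks that use every transition of the network the same number of times, independent of $m$. Apply Lemma~\ref{rename}, keeping the names in $u_m^+$ and giving distinct names to all later occurrences. We obtain a \emph{reader} with rules
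\[u_m^+\,z\,\alpha_m\to w_m^+\,z\,\beta_m,\]
where $\alpha_m$ and $\beta_m$ are permutations of a fixed set of letters.

Build a reader from $G^{-1}$ for the reversed rounds, and reverse it. This gives a \emph{writer}. It first performs some $\alpha'_mz'\to\beta'_mz'$, and then answers $w$ with $v_m$. Just before its last step it receives pairs whose order encodes the last letter of $v_m$, and answers them in a fixed order.

Connect the reader's outputs $w$ to the writer's inputs $w$ through the router
\[w_1\,P\,w_2\cdots w_n\,P'\to P\,w_1\cdots w_{n-1}\,P'\,w_n,\]
where $P$ and $P'$ lead to two procedures. The machine's state is kept in registers.

Procedure $P$ sends the pairs $c_id_i$ to the reader and stores the answers. It converts the state and first letter into $m$. It then computes from $m$ the bits that describe $\alpha'_m$, loads them, passes $\alpha'_m$ through the writer, and sorts $\beta'_m$ by stores. The stored bits are a function of $m$, so they can be erased. Finally, a router takes the writer through $z'$.

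Procedure $P'$ takes the reader through $z\alpha_m$ in the same way. It converts $m$ into $q'_m$ and the last letter of $v_m$, and loads that letter into the writer's pairs. Every conversion here is injective, so Lemma~\ref{logic} provides it.
\end{proof}

We can now finish the construction.

\begin{theorem}\label{toggle}
Every nontrivial gadget simulates the call gadget and the 1-toggle.
\end{theorem}
\begin{proof}
Take the one-state round machine with rounds $Ea^M\to a^ME$ and $aEa^{M-1}\to Ea^M$. Connect its $a$ ports in a loop with those of the network of Lemma~\ref{slow}. The result implements $E\to E$ and $BE\to EB$.

Take two call gadgets and wire the output $B$ of each to the input $B$ of the other. Start the second halfway through its rule $BE\to EB$. Input $E_1$ now gives $E_1$. Input $E_2$ also gives $E_1$, and exchanges the roles of the two gadgets. This is the 1-toggle.
\end{proof}

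\section{Reachability}\label{sec:reach}

Let $S\subseteq I$ and $T\subseteq O$ with $|S|=|T|$. The pair $(S,T)$ is \emph{sealed} at $q$ if every walk from $q$ with inputs in $S$ has outputs in $T$. A gadget is \emph{tame} if
\begin{itemize}
\item the gains of its closed walks do not take both signs, and
\item the ports used by any closed walk of gain 0 form a pair that is sealed at the walk's starting state.
\end{itemize}
To test this, and to list the gains, inspect the strongly connected components formed by the transitions with labels in $S\times T$, for all subsets $S$ and $T$.

\subsection{Tame Gadgets}

\begin{lemma}\label{nl}
Reachability is NL-complete for every nontrivial tame gadget.
\end{lemma}
\begin{proof}
Let $(S,T)$ be sealed at $q$, and let $R$ be the set of states reachable from $q$ by inputs in $S$. Then $\delta$ maps $R\times S$ bijectively to $R\times T$. So some closed walk at $q$ uses exactly $S$ and $T$. Moreover, backward walks from $q$ with outputs in $T$ have inputs in $S$.

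Let $(S',T')$ also be sealed at $q$. Walks from $q$ with inputs in $S\cap S'$ have outputs in $T\cap T'$, so injectivity gives $|S\cap S'|\le|T\cap T'|$. Backward walks give the opposite inequality. So the intersection is sealed. The union is the set of ports of a closed walk of gain 0, so it is sealed by tameness. In particular, each port lies in a least sealed pair.

Given a closed network, form a directed graph on its wires. A wire attached to port $p$ of a gadget points to all wires attached to the least pair that contains $p$ and is sealed at that gadget's starting state. Let $X$ be the set of wires reachable from the starting wire. At every gadget, the ports on wires of $X$ form a union of sealed pairs, so the signal never leaves $X$.

Conversely, over one period each gadget performs a closed walk. Their gains sum to zero, since each visited wire is one input and one output. By tameness all the gains are zero, so the visited ports of each gadget form a sealed pair. Hence the signal visits all of $X$, and reachability is in NL.

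For hardness, take a loopless directed graph. Make a loop of wire for each vertex. For each arc $(s,t)$, pass the loops of $s$ and $t$ through the two letters of a 1-toggle whose previous input was $t$. The 1-toggle is tame, and its only proper nonempty sealed pair is $(\{t\},\{t\})$. So the signal visits exactly the loops of the reachable vertices. Now apply Theorem~\ref{toggle}.
\end{proof}

\subsection{PSPACE-Hardness}

A \emph{row} is a wire passing through one letter of each of several 1-toggles. The other letter of each toggle is its \emph{control}. A toggle is \emph{full} if its previous input came from the wire, and \emph{empty} otherwise. A signal on the wire passes full toggles, fills the first empty one, and leaves by its control. A signal entering the control of a full toggle \emph{releases} it: the toggle empties and the signal continues along the wire.

A \emph{bit cell} is a partial gadget holding one bit. Input Flip changes the bit and gives output Flip. Input Test gives output Test if the bit is 0. If the bit is 1, it gives output Call, and the next input, Call, gives output Test.

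\begin{lemma}\label{cell}
Every gadget that is not tame simulates a bit cell.
\end{lemma}
\begin{proof}
We may assume that $G$ has a closed walk $W$ of gain 0 whose ports $(S,T)$ are not sealed at its start. Indeed, if the gains take both signs, place copies side by side to get total gain 0. A copy performing a walk of negative gain can reach at least as many outputs as that walk has inputs, so the combined pair is not sealed.

Wire the outputs outside $T$ to the inputs outside $S$, forming a gadget $G'$. The walk $W$ uses none of these wires, but an Euler tour of $G'$ uses at least one, say $t$. Connect $T$ back to $S$ by Lemma~\ref{flow}, applied to the output and input counts of $W$. If $G$ is conservative, bare wires suffice for this.

We now have two \emph{modes}, each assigning a closed walk to every gadget so that the two ends of each connecting wire have the same positive count. In mode 0, $G'$ repeats $W$ and the others use their walks from Lemma~\ref{flow}. In mode 1, all gadgets repeat Euler tours. Wire $t$ is unused in mode 0 and used some number $N>0$ of times in mode 1. Insert the router $t\,\mathrm{Call}\,t^{N-1}\to\mathrm{Call}\,t^N$ on it.

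Let $M$ bound all the counts. On each connecting wire put a row of $2M$ toggles, the first $M$ empty and the others full. A controller attached to all the controls can run the gadgets through either mode, one gadget at a time. On a wire of count $p$, it sends signals by releasing toggles $2M-p+1,\dots,2M$ in increasing order, and it receives signals at toggles $1,\dots,p$. Afterwards it releases $2M-p,\dots,M+1$ in decreasing order, and then $1,\dots,M$ in increasing order. This restores the row. Whatever $p$ is, every toggle is filled once and released once.

So the controller can be a round machine. Its state is the bit, and it has two more letters $X$ and $Y$, each on a loop through a call gadget. A round that begins with input $X$ runs mode 0, goes once around the loop $Y$, flips the bit, and ends with output $X$. A round that begins with $Y$ runs the mode given by the bit, goes once around the loop $X$, and ends with $Y$. The $B$ ports of the two call gadgets are Flip and Test.
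\end{proof}

With bit cells we can run programs made of the statements ``flip $x$'' and ``if $x$ then $P$,'' provided that no variable is flipped while one of its tests is in progress. Give each variable one cell per test, and put the Flip ports of these cells on a loop that has one call gadget per flip statement. Such programs include Toffoli gates, so with scratch bits they compute every partial injection.

\begin{lemma}\label{cons}
Every gadget that is not tame simulates every conservative partial gadget.
\end{lemma}
\begin{proof}
First suppose that $\varphi$ takes values in $\{0,1\}^I$ and that input $i$ is accepted only when $\varphi_i=0$. Make a circular row with one toggle for each letter $i$. Connect its control output back to its control input through the program
\[\text{if $r_i$ then (flip $s_i$; leave at output $i$ and resume at input $i$; flip $s_i$).}\]
In state $q$, the programs with $\varphi_i(q)=0$ are waiting for input, with $r_i=1$ and full toggles. The others have $r_i=0$ and empty toggles, so a signal on the row passes through them. All $s_i$ are 0, and further variables hold $q$.

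The row also passes through a main program. Input $i$ sets $s_i$, finishes program $i$, and follows the row to the main program. That program flips $r_l$ for each $l$ with $s_l=1$. It then applies the injection $(q,e_i)\mapsto(q',e_j)$ to $(q,s)$, where $\delta(q,i)=(q',j)$, and again flips $r_l$ for each $l$ with $s_l=1$. The signal continues to program $j$, clears $s_j$, and leaves at output $j$. The network now represents $q'$.

In general, shift $\varphi$ so that $0\le\varphi_i<M$. Connect input $i$ to output $i$ by a row of $M$ toggles, of which the last $\varphi_i(q)$ are full. Input $i$ fills the first toggle of its row. A controller moves this full toggle forward, one release at a time, until it joins the others. It then releases the first full toggle of row $j$, so the signal leaves at output $j$. Give the controller its own intermediate states for each transition. It is then a partial gadget of the kind just treated, with $\varphi$ recording which toggles are full.
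\end{proof}

Demaine et al.\ \cite[Theorem 1]{DHHL22} prove that reachability is PSPACE-complete for networks of Switches, Reversible Fan-ins, and A/BA Crossovers, possibly started after some traversals. Their Switch implements $[\text{Set}\to\text{Out},\text{Test}\to\text{T-Out}]$ and $[\text{Test}\to\text{F-Out}]$, their Fan-in implements $[a\to c]$ and $[b\to c]$, and each traversal can be retraced. Their reduction uses no other behavior of these two gadgets. Both state graphs are trees in which every edge can be retraced, so both are conservative partial gadgets. Crossovers are just wires for us. Lemmas~\ref{nl} and~\ref{cons} therefore give the classification.

\begin{theorem}\label{reach}
Reachability is in L for trivial gadgets, NL-complete for all other tame gadgets, and PSPACE-complete for all gadgets that are not tame.
\end{theorem}

\section{Prediction}\label{sec:pred}

For a tame gadget the set of visited wires is easy to find. Registers, however, compute with the order of the visits, and they are available for every nontrivial gadget.

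\begin{theorem}
Prediction is PSPACE-complete for every nontrivial gadget.
\end{theorem}
\begin{proof}
We reduce from reachability for a fixed gadget that is not tame. Suppose the instance has at most $2^n$ configurations. Let $f$ act on a configuration and a counter modulo $2^{n+1}$: it adds 1 if the signal is on the target wire, and then advances one step. The target is reachable exactly when the counter, started at zero, is nonzero after $2^n$ applications of $f$. Both $f$ and $f^{-1}$ have polynomial-size circuits. So Bennett's method \cite{Ben73} computes $f$ in place with polynomially many reversible gates of constant size, each supplied by Lemma~\ref{logic}.

Build a loop that applies $f$, computes whether the counter is nonzero, loads this bit onto a pair $(X,Y)$, stores it again, and uncomputes it. Between the load and the store, pass each of $X$ and $Y$ through a chain of $n$ routers $AAB\to ABA$, where the $B$ ports of each router are connected in a loop with the $A$ ports of the next. Each router calls the next on every second visit. So the last output $B$ of a chain is first used on visit $2^n$. The chain of $Y$ reaches its last output before the chain of $X$ does exactly when the bit in iteration $2^n$ is 1.
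\end{proof}

\section{Universality}\label{sec:univ}

\begin{theorem}
A gadget is universal if and only if the gains of its closed walks take both signs and have greatest common divisor 1.
\end{theorem}
\begin{proof}
The condition says that $1$ and $-1$ are both sums of gains. The gain of a closed walk of a network is the sum of the gains of its gadgets' walks, because internal wires cancel. A universal gadget implements $cc\to xy$ and $xy\to cc$, so it has networks with closed walks of gains $1$ and $-1$. This proves necessity, extending the nonuniversality results of \cite{MM12}.

Conversely, such a gadget is neither conservative nor tame, so Lemmas~\ref{gain} and~\ref{cons} apply. Take a network implementing $cc\to xy$, and close spare ports until only inputs $c,p$ and outputs $x,y$ remain. Follow it by a network implementing $xy\to oo$. Call the pair an \emph{absorber}. Considering counts only, it can pass any amount from $c$ to $o$ without using $p$. Using an Euler tour, it can also take one unit at each of $c$ and $p$ and deliver two units at $o$. Symmetrically, an \emph{emitter} can pass any amount, or take two units and deliver one of them at a side output $p$.

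Let $H$ be any gadget, with $k$ inputs. Arrange $k$ absorbers and then $k$ emitters in a loop. For each pair $(i,j)$, send one unit around the loop, and a second unit from the side input of absorber $i$ to the side output of emitter $j$. After scaling by a common integer $N$, this assigns a closed walk to each network in the loop, with equal counts at the two ends of every wire. Call it \emph{transfer} $(i,j)$.

Wire external input $i$ to the side input of absorber $i$, and the side output of emitter $j$ to external output $j$. Pass these wires, and all wires between the networks in the loop, through one controller. It holds the state of $H$ and a counter $n_{ij}\in\{0,\dots,N-1\}$ for each pair. On input $i$ it applies the transition of $H$, obtaining $j$, and increments $n_{ij}$ modulo $N$. If the counter wraps around, it drives the networks, one at a time, through transfer $(i,j)$. It then gives output $j$.

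The controller is a partial gadget, because its update is bijective and each transition has its own intermediate states. It is conservative: between external steps, take $\varphi$ to be $\sum_jn_{ij}$ on the wire from input $i$, $-\sum_in_{ij}$ on the wire to output $j$, and 0 elsewhere. So Lemma~\ref{cons} supplies it, and the whole network simulates $H$.
\end{proof}

The divisibility condition cannot be dropped. Start with a long queue on the letters $1,2,3$, which appends each input and outputs its oldest letter. Add three states forming a cycle $111\to123$. Each new state $r$ still lacks two inputs $b\in\{2,3\}$ and two incoming outputs $o$; pair them up. For each such triple $(r,b,o)$, choose a different queue state $s=1123\,w\,123$. Replace its transition $b/1$ to $s'$ by a transition $b/o$ from $s$ to $r$ and a transition $b/1$ from $r$ to $s'$.

The result is a gadget. A closed walk that uses one of these detours contains an ordinary stretch from some $s'$ to some $s$. That stretch has at least three steps, begins with outputs $123$, and ends with inputs $123$, so the walk has gain 0. Hence the gains are exactly $0$ and $2$. Placed beside its reverse, this gadget has gains $-2,0,2$. Its reachability problem is PSPACE-complete, but it cannot implement $cc\to xy$.

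\section{Conclusion}

Any observable memory makes a reversible deterministic gadget PSPACE-complete to predict. The complexity of reachability and the question of universality are both decided by finite tests on the state graph. For networks with rotate clockwise and crossings, this includes the tunnel gadgets and the 2-state 3-port gadgets asked about in \cite{DHHL22}. Three questions remain:
\begin{enumerate}
\item Which gadgets stay hard in planar networks that have rotate clockwise but not rotate counterclockwise? Our upper bounds still apply there, but our constructions use crossings.
\item How many copies of a gadget are needed to simulate a 1-toggle? The number in our proof depends only on the gadget, but it is enormous.
\item What is the full simulation order? The 1-toggle is its least nontrivial element, and by Lemma~\ref{cons} all conservative gadgets that are not tame are equivalent. We do not know how the tame gadgets compare with one another.
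\end{enumerate}

\end{document}
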